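\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sect}[1]{\bigskip\par\textbf{#1}\par\nobreak\medskip}
\newenvironment{stat}[1]{\medskip\par\noindent\textbf{#1.}\ \slshape}{\par\medskip}
\newcommand{\pf}{Proof: }

\begin{document}

\begin{center}
{\Large\bfseries Open Galois image and four-punctured lines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\textbf{Abstract.} A point $x$ of $\PP^1-\{0,1,\infty\}$ over a number field $K$ gives a Galois
action on a free pro-$\ell$ group of rank two. We ask when its image is open in the largest possible
one, that is, when the curve $\PP^1-\{0,1,\infty,x\}$ is quasi-$\ell$-monodromically full. For every
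prime $\ell\geq 5$ unramified in $K$, we answer this question up to finitely many orbits of the monoid
generated by $1/t$, $1-t$ and $t^\ell$. Outside those orbits, the image fails to be open exactly on the
orbits of the numbers $\xi\ell^k$, with $\xi$ a root of unity, and we compute its index at all other
points. The proof combines a descent through Kummer coverings with Faltings' theorem. For $K=\Q$ and
$\ell$ regular we obtain a necessary and sufficient condition, valid for every $x$.

\bigskip
\begin{center}{\large Introduction}\end{center}

Fix a prime number $\ell$. Write $X=\PP^1-\{0,1,\infty\}$, and let $\Delta$ be the maximal pro-$\ell$
quotient of the geometric fundamental group of $X$. A point $x$ of $X$ with values in a number field $K$
defines a representation
\[
\rho_x:\Gal(\overline K/K)\longrightarrow \operatorname{Aut}\Delta .
\]
Its image in $\operatorname{Out}\Delta$ is the same for all $x$. What varies is the closed subgroup
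$H(x)$ of $\Delta$ formed by the inner automorphisms in the image of $\rho_x$. Since $X$ is the moduli
space of four-punctured lines, $H(x)$ also measures the outer Galois action on the pro-$\ell$ fundamental
group of $X-\{x\}$. In the terminology of Y.~Hoshi, this curve is $\ell$-monodromically full if
$H(x)=\Delta$, and quasi-$\ell$-monodromically full if $H(x)$ is open in $\Delta$ (cf.\ [9], [10]). The
problem is to find the points $x$ for which $H(x)$ is open.

For the Tate module of an elliptic curve, J.-P.~Serre showed in 1968 that the image is open exactly when
there is no complex multiplication ([16]). In 2000, M.~Matsumoto and A.~Tamagawa used Hilbert's
irreducibility theorem to construct hyperbolic curves with full pro-$\ell$ monodromy, and they raised the
question of an analogue of Serre's theory for such curves ([14]). Hoshi proved that monodromically full
curves of genus zero are determined by the kernel of their Galois representation ([9]). He also found a
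four-punctured line which is full for almost all $\ell$ without being quasi-full for every $\ell$ ([11]).

The equality $H(x)=\Delta$ can be tested in the Frattini quotient of $\Delta$, so it holds outside a thin
set (cf.\ [17], 10.6, and [2] for the same argument in arithmetic dynamics). This set is large, since it
contains all the $\ell$-th powers. As far as I know, no criterion for openness at its points has been
given, even for $K=\Q$. The theorem of A.~Cadoret and A.~Tamagawa ([4]), which gives finitely many
exceptions, concerns $\ell$-adic Lie groups and does not apply to $\Delta$.

We give such a criterion here, up to finitely many orbits of an explicit monoid, when $\ell\geq 5$ is
unramified in $K$. The coverings used are among those studied by G.~Anderson and Y.~Ihara ([1]). The
obstructions to the descent are rational points on finitely many twists of the Fermat curve, and they are
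controlled by the theorem of G.~Faltings ([6]), as in the work of H.~Darmon and A.~Granville ([5]).
Kummer's descent over a number field is also combined with this finiteness by A.~Kraus in [13]. When
$K=\Q$ and $\ell$ is regular, a theorem of R.~Sharifi ([18]) allows us to decide the remaining orbits too.

\sect{1. Statement of the results}

Throughout, $K$ is a number field and $\ell\geq 5$ is a prime unramified in $K$. Let $S$ be the group of
order six generated by $1/t$ and $1-t$. Let $W$ be the monoid of rational functions generated, under
composition, by $S$ and
\[
P(t)=t^\ell .
\]
As $K$ contains no primitive $\ell$-th root of unity, $W$ acts on $X(K)=K-\{0,1\}$. For $A\subset X(K)$,
we write $WA$ for the union of the orbits of the elements of $A$. Put
\[
T=\{\xi\ell^k \;:\; \xi \text{ a root of unity of } K,\ k\in\Z\}-\{1\}.
\]

\begin{stat}{Theorem}
There is a finite subset $E$ of $X(K)$ for which the following assertions hold.

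\noindent 1) If $x\in WT$, then $H(x)$ has infinite index in $\Delta$.

\noindent 2) If $x\in X(K)$ lies neither in $WT$ nor in $WE$, then $H(x)$ is open in $\Delta$. Its index
is the largest value taken by $\ell^n\deg\beta$ over all the expressions
\[
x=\beta\bigl(\ell^k a^{\ell^n}\bigr)\quad\text{with}\quad \beta\in W,\ a\in K,\ k\in\Z,\ n\geq 0 .
\]
\end{stat}

\begin{stat}{Corollary}
There are constants $c_1,c_2>0$, depending on $K$ and $\ell$, such that for all large $R$ the number of
$x\in X(K)$ of logarithmic height at most $R$ for which $H(x)$ is not open lies between $c_1R$ and $c_2R$.
\end{stat}

By comparison, the number of such $x$ with $H(x)\neq\Delta$ grows exponentially with $R$.

\begin{stat}{Proposition}
Take $K=\Q$ and assume that $\ell$ is regular. Then $H(x)$ is open if and only if $x$ has neither of the
following forms, where $\beta\in W$:

\noindent 1) $x=\beta(\pm\ell^k)$ with $k\in\Z$;

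\noindent 2) $x=\beta(r^\ell/s^\ell)$, where $r$ and $s$ are distinct nonzero coprime integers such that
\begin{equation}
\frac{r^\ell-s^\ell}{r-s}=\ell^e w^\ell\quad\text{with}\quad e\in\{0,1\},\ w\in\Z .
\end{equation}
The condition is sufficient for irregular $\ell$ as well.
\end{stat}

For a given $x$, this can be checked by extracting finitely many $\ell$-th roots. G.~Gras and R.~Qu\^eme
conjecture that (1) forces $r=-s$ ([7]), in which case the second form is contained in the first. For
example, for every $\ell\geq5$ the group $H(3^\ell)$ has index $\ell$, whereas $H(2^\ell)$ has infinite
index although its image in the abelianization of $\Delta$ is open.

We do not treat the primes $2$ and $3$, nor those which ramify in $K$. If $K\neq\Q$, or if $\ell$ is
irregular, the finitely many orbits making up $WE$ are left undecided.

\sect{2. Notation}

We fix a primitive $\ell$-th root of unity $\zeta$. Let $M$ be the maximal pro-$\ell$ extension of $\Qb(t)$
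unramified outside $0,1,\infty$. It is Galois over $\Q(t)$, and $\Delta=\Gal(M/\Qb(t))$ is a free
pro-$\ell$ group of rank two. A place of $M$ above $t=0$, $1$ or $\infty$ will be called a cusp.

Let $\Omega$ be the fixed field of the kernel of $\Gal(\Qb/\Q)\to\operatorname{Out}\Delta$. It is Galois
over $\Q$, it contains the roots of unity of $\ell$-power order, and it is a pro-$\ell$ extension of
$\Q(\zeta)$ unramified outside $\ell$ ([12], [1]). Let $C$ be the centralizer of $\Delta$ in
$\Gal(M/\Q(t))$. The centre of $\Delta$ being trivial, we have $\Gal(M/\Omega(t))=\Delta\times C$, and $C$
maps isomorphically onto $\Gal(\Qb/\Omega)$. Put
\[
N=M^C\quad\text{and}\quad L=K\Omega .
\]
Then $N/\Omega(t)$ and $NL/L(t)$ are Galois with group $\Delta$.

The representation $\rho_x$ is the action by conjugation of a decomposition group at $t=x$ in
$\Gal(M/K(t))$. The elements of that group which act by inner automorphisms are those which fix $L$.
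Consequently, $H(x)$ is the decomposition group at $t=x$ in the extension $NL/L(t)$. It is defined up to
conjugacy.

For a nonconstant rational function $\beta$, put $\Sigma_\beta=\beta^{-1}(\{0,1,\infty\})$. If $\beta\in W$,
this set contains $0$, $1$ and $\infty$.

Let $V$ be the set of finite places of $L$ not above $\ell$. They are unramified over $K$, and we regard
them as valuations with $v(L^*)=v(K^*)=\Z$. For $v\in V$ and distinct points $a=(a_0:a_1)$, $b=(b_0:b_1)$
of $\PP^1(L)$, each written with $v$-integral coordinates one of which is a $v$-unit, put
\[
m_v(a,b)=v(a_0b_1-a_1b_0).
\]
We shall say that $a$ is \emph{linked} to $b$ if $m_v(a,b)\not\equiv0\pmod\ell$ for some $v\in V$. This
relation is preserved by $\Gal(L/K)$. It is also preserved by every homography having good reduction at
all $v\in V$. Such are the elements of $S$, and the homography $g$ defined by
\[
g(\zeta)=0,\quad g(\zeta^2)=1,\quad g(\zeta^3)=\infty .
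\]
For $a\in L-\{0,1\}$ we have
\begin{equation}
v(a)=m_v(a,0)-m_v(a,\infty)\quad\text{and}\quad v(1-a)=m_v(a,1)-m_v(a,\infty).
\end{equation}
If $b$ is a $v$-unit and $a^\ell\neq b^\ell$, we have
\begin{equation}
m_v(a^\ell,b^\ell)=\sum_{i=0}^{\ell-1}m_v(a,\zeta^ib),
\end{equation}
and at most one term of the sum is nonzero.

\sect{3. Principle of the proof of the theorem}

Suppose that $x=\beta(y)$ with $\beta\in W$ and $y\in L$. The function $\beta$ defines a covering of $X$ of
genus zero, hence an open subgroup $U$ of $\Delta$, and $U$ contains $H(x)$. For $x\in WT$ the degree of
$\beta$ can be taken arbitrarily large, which gives the first assertion.

For the second, we extract $\ell$-th roots for as long as possible, first in $K$, and then in $L$. We must
show that $H(x)=U$ when the process stops. By a Frattini argument, it is enough that $y$ be linked to every
point of $\Sigma_\beta$ other than $0$ and $\infty$.

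Each extraction in $K$ creates new points of $\Sigma_\beta$, namely the primitive $\ell$-th roots of unity.
By Faltings' theorem, all but finitely many elements of $X(K)$ are linked to them. The difficulty is that
the number of later extractions is not bounded, so that infinitely many coverings occur, and Faltings'
theorem gives no uniformity among them. We overcome it by a local argument at $\ell$. It shows that the
preimages of the primitive roots always form a single Galois orbit. A link, once it exists, is then
inherited by all these preimages, and Faltings' theorem is needed only for one finite family of curves.

\sect{4. Preliminary lemmas}

The first three lemmas are in substance contained in [1]. We include their proofs.

\begin{stat}{Lemma 1}
The group $C$ fixes every cusp. The value at a cusp of an element of $N$ belongs to $\PP^1(\Omega)$.
\end{stat}

\pf Let $w$ be a cusp, $I\subset\Delta$ its inertia group, and $\sigma\in C$. The places $\sigma w$ and $w$
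lie above the same point of $\PP^1$, so $\sigma w=\delta w$ for some $\delta\in\Delta$. Comparing inertia
groups gives $\delta I\delta^{-1}=\sigma I\sigma^{-1}=I$. The group $I$ is generated by a member of a basis
of $\Delta$, so it is its own normalizer ([15], th.~9.1.12). Thus $\delta\in I$ and $\sigma w=w$. For
$f\in M$ it follows that
\begin{equation}
(\sigma f)(w)=\sigma\bigl(f(w)\bigr),
\end{equation}
which gives the second assertion.

\begin{stat}{Lemma 2}
Let $z\in N$, and let $\beta$ be a rational function over $\Omega$ with $\beta(z)=t$. Let $f\in\Omega(z)^*$
have its zeros and poles in $\Sigma_\beta$ and take the value $1$ at some point of $\Sigma_\beta$. Then, for
every $n$, the $\ell^n$-th roots of $f$ lie in $N$.
\end{stat}

\pf Adjoin to $M$ the $\ell^n$-th roots of all the conjugates of $f$ over $\Qb(t)$. The result is a Galois
pro-$\ell$ extension of $\Qb(t)$ unramified outside $0,1,\infty$, so it is $M$. Let $\varphi\in M$ satisfy
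$\varphi^{\ell^n}=f$, and let $\sigma\in C$. We have $\sigma\varphi=\eta\varphi$ for a root of unity $\eta$.
At a cusp $w$ where $f(w)=1$, the value $\varphi(w)$ is an $\ell^n$-th root of unity, and so it lies in
$\Omega$. Formula (4) gives $\eta=1$, whence the lemma.

\begin{stat}{Lemma 3}
1) Let $\beta\in W$. There is $z\in N$ with $\beta(z)=t$. The points of $\Sigma_\beta$ lie in
$\PP^1(\Omega)$, and their reductions at any $v\in V$ are distinct. In particular, those other than $0$ and
$\infty$ are $v$-units.

\noindent 2) For every $n$, the number $\ell$ is an $\ell^n$-th power in $\Omega$.
\end{stat}

\pf 1) The assertions hold for $\beta=t$, and they pass from $\beta$ to $\beta\circ\gamma$ for $\gamma\in S$.
Let us pass from $\beta$ to $\beta\circ P$. Lemma 2 applies to $f=z$, so $N$ contains an $\ell$-th root of
$z$. The points of $\Sigma_{\beta\circ P}$ are the values of this root at the cusps, and they lie in
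$\PP^1(\Omega)$ by Lemma 1. They are $0$, $\infty$ and the $\ell$-th roots of certain $v$-units with distinct
reductions. As $v$ is not above $\ell$, their reductions are distinct.

2) Take $z\in N$ with $z^\ell=t$, and apply Lemma 2 to $f=1-z$. Evaluating a root of $f$ at a cusp where
$z=\zeta^i$, we see that $1-\zeta^i$ is an $\ell^n$-th power in $\Omega$ for $1\leq i\leq\ell-1$. The
product of these numbers is $\ell$.

\begin{stat}{Lemma 4}
An element $a$ of $K^*$ is an $\ell^n$-th power in $L$ if and only if $a\in\ell^{\Z}K^{*\ell^n}$. This holds
for every $n$ if and only if $a\in T\cup\{1\}$.
\end{stat}

\pf The field $K\cap\Omega$ is unramified at every prime, so it is $\Q$, and $\Gal(L/K)=\Gal(\Omega/\Q)$.
Suppose that $a=\alpha^{\ell^n}$ with $\alpha\in L$. The cocycle $\sigma\mapsto\sigma\alpha/\alpha$ takes its
values in $\Omega^*$. By Hilbert's Theorem 90, it equals $\sigma\mapsto\sigma\alpha_0/\alpha_0$ for some
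$\alpha_0\in\Omega^*$. Then $\alpha/\alpha_0\in K$, and $a_0=\alpha_0^{\ell^n}$ is rational. Since $\Omega$
is unramified outside $\ell$ and $\ell$ is odd, $a_0$ lies in $\ell^\Z\Q^{*\ell^n}$. Hence
$a\in\ell^\Z K^{*\ell^n}$. The converse follows from Lemma 3.

Suppose that the condition holds for all $n$. Let $\mathfrak p$ be a prime of $K$ above $\ell$, so that
$v_{\mathfrak p}(\ell)=1$, and put $b=a\ell^{-v_{\mathfrak p}(a)}$. If $b\in\ell^kK^{*\ell^n}$, then $\ell^n$
divides $k$. So $b$ is an $\ell^n$-th power in $K$ for all $n$, and it is a root of unity. Conversely, the
roots of unity of $K$ have order prime to $\ell$, so they are $\ell^n$-th powers in $K$.

\begin{stat}{Lemma 5}
Let $z\in N$, and let $\beta$ be a rational function over $\Omega$ with $\beta(z)=t$. Let $x\in X(K)$ and
$y\in L$ satisfy $\beta(y)=x$.

\noindent 1) We have $[\Delta:H(x)]\geq\deg\beta$.

\noindent 2) Suppose that $\beta\in W$, that $y$ is linked to every point of $\Sigma_\beta-\{0,\infty\}$, and
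that $y$ is not an $\ell$-th power in $L$. Then $[\Delta:H(x)]=\deg\beta$.
\end{stat}

\pf 1) The subgroup $U=\Gal(NL/L(z))$ has index $\deg\beta$ in $\Delta$. Take for $H(x)$ the decomposition
group of a place of $NL$ above $z=y$. The place $z=y$ of $L(z)$ is unramified over $t=x$ and has residue
field $L$, so $H(x)\subset U$.

2) Suppose that $H(x)\neq U$. Since $U$ is a pro-$\ell$ group, $H(x)$ lies in an open normal subgroup $U'$ of
index $\ell$ in $U$. The fixed field of $U'$ in $M$ is a cyclic extension of $\Qb(z)$ unramified outside
$\Sigma_\beta$. It is therefore generated by an $\ell$-th root of a function
\[
f=z^{n_0}\prod_{c\in\Sigma_\beta-\{0,\infty\}}\Bigl(1-\frac zc\Bigr)^{n_c},
\]
where the exponents lie between $0$ and $\ell-1$ and are not all zero. By Lemma 2, applied to each factor,
this root lies in $N$. It is fixed by $H(x)$, so $f(y)$ is an $\ell$-th power in $L$.

Let $c\in\Sigma_\beta-\{0,\infty\}$, and choose $v\in V$ with $m_v(y,c)\not\equiv0\pmod\ell$. Then $y$ and $c$
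have the same reduction at $v$. By Lemma 3, $y$ and the numbers $1-y/c'$, for $c'\neq c$, are $v$-units. Hence
$v(f(y))=n_c\,m_v(y,c)$, and $n_c=0$. We are left with $f=z^{n_0}$ and $n_0\neq0$. So $y$ is an $\ell$-th
power in $L$, contrary to the hypothesis.

\sect{5. The preimages of $\zeta$}

\begin{stat}{Lemma 6}
Let $\beta\in W$, and let $Z_\beta$ be the set of points $c$ such that $\beta(c)$ is a primitive $\ell$-th
root of unity.

\noindent 1) The points of $Z_\beta$ are conjugate over $K$.

\noindent 2) If $c\in Z_\beta$, then $c$ does not belong to $\ell^\Z K(c)^{*\ell}$.
\end{stat}

\pf Write $\deg\beta=\ell^s$ and $e=(\ell-1)\ell^s$. Let $k$ be the completion of $K$ at a prime above
$\ell$, which is unramified over $\Q_\ell$. Embed $\overline K$ in $\overline k$, take $c\in Z_\beta$ and put
$F=k(c)$. We show by induction on $s$ that $F/k$ is totally ramified of degree $e$, and that one of the
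numbers
\begin{equation}
c,\qquad 1/c,\qquad 1-c
\end{equation}
is a uniformizer of $F$. The last property means that the orbit $Sc$ contains a uniformizer, so the
assertion depends only on this orbit.

If $s=0$, the orbit contains some $1-\zeta^i\neq0$, and the assertion is clear. If $s\geq1$, after replacing
$c$ by an element of $Sc$ we may assume that $\beta=\beta_1\circ P$. Put $c_1=c^\ell$ and $F_1=k(c_1)$. By
induction, one of $c_1$, $1/c_1$, $1-c_1$ is a uniformizer $\pi_1$ of $F_1$. Let $\pi$ be the corresponding
number in (5). We have
\[
\pi^\ell=\pi_1\qquad\text{or}\qquad 1-(1-\pi)^\ell=\pi_1 .
\]
Both are Eisenstein equations of degree $\ell$ over $F_1$, which completes the induction. Writing
$\mathcal O$ for the ring of integers of $F$, we also obtain
\begin{equation}
\pi_1\equiv\pi^\ell \pmod{\ell\pi\mathcal O}.
\end{equation}

The set $Z_\beta$ is stable under $\Gal(\overline K/K)$ and has at most $e$ elements, while $[K(c):K]\geq e$.
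This proves 1).

Let us prove 2) for $s\geq1$. Put $\Gamma=F^{*\ell}(1+\pi^2\mathcal O)$. Since $e-\ell+1\geq2$, congruence
(6) shows that $\pi_1\in\Gamma$. A unit of $F_1$ is congruent modulo $\pi_1$, hence modulo $\pi^2$, to a root
of unity of order prime to $\ell$, so it also lies in $\Gamma$. Therefore $F_1^*\subset\Gamma$, and in
particular $\ell\in\Gamma$. It remains to see that $c\notin\Gamma$. This is clear if $c$ or $1/c$ is a
uniformizer. The $\ell$-th power of a unit of $F$ is congruent modulo $\pi^2$ to a root of unity of order
prime to $\ell$. So an element of $\Gamma$ congruent to $1$ modulo $\pi$ is congruent to $1$ modulo $\pi^2$.
This settles the case where $1-c$ is a uniformizer.

If $s=0$, we have $K(c)=K(\zeta)$, and $c$ is of the form $\eta$ or $(1-\eta)^{\pm1}$ for a primitive
$\ell$-th root of unity $\eta$. Let $\iota$ be the $K$-automorphism of $K(\zeta)$ which inverts $\zeta$. Then
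$c/\iota(c)$ equals $\eta^2$ or $-\eta^{\pm1}$. If $c$ belonged to $\ell^\Z K(\zeta)^{*\ell}$, then $\zeta$
would be an $\ell$-th power in $K(\zeta)$. This is impossible, because the ramification index of $\ell$ in
that field is $\ell-1$.

\sect{6. The finite set $E$}

For $x\in X(K)$, let $h^*(x)$ be the absolute logarithmic height of the point $(x:1-x:1)$ of $\PP^2$, minus
$2\log2$. This function is invariant under $S$. If $h$ denotes the usual height on $\PP^1$, we have
$h-2\log2\leq h^*\leq h-\log2$. It follows that $h^*(x^\ell)\geq\ell h^*(x)$, and hence that
\begin{equation}
h^*(\beta(x))\geq\deg\beta\cdot h^*(x)\quad\text{for all}\quad\beta\in W .
\end{equation}
Consider the following subsets of $X(K)$:

\smallskip
1) the set $E_1$ of the points linked to none of $0$, $1$, $\infty$;

2) the set $E_2$ of the points not linked to $\zeta$;

3) the set $E_3$ of the points fixed by an element of $W$ of degree greater than $1$.

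\smallskip\noindent
The primitive $\ell$-th roots of unity are conjugate over $K$. So a point of $E_2$ is linked to none of them,
and any other point of $X(K)$ is linked to all of them. We put
\[
E=E_1\cup P(E_2)\cup E_3 .
\]

\begin{stat}{Lemma 7}
The set $E$ is finite.
\end{stat}

\pf By (7), we have $h^*\leq0$ on $E_3$, so $E_3$ is finite by Northcott's theorem.

Let $A$ be the set of the elements of $K(\zeta)-\{0,1\}$ which are linked to none of $0$, $1$, $\infty$. It
contains $E_1$ and $g(E_2)$, so it suffices to show that $A$ is finite. By (2), if $a\in A$, the valuations of
$a$ and $1-a$ at the primes of $K(\zeta)$ not above $\ell$ are divisible by $\ell$. The class group of
$K(\zeta)$ is finite and its group of $\ell$-units is finitely generated. Hence the elements with this
property fall into finitely many classes modulo $K(\zeta)^{*\ell}$. Thus $a$ comes from a
$K(\zeta)$-rational point on one of finitely many curves
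\[
\lambda Y_1^\ell+\mu Y_2^\ell=1,\qquad \lambda,\mu\in K(\zeta)^*,
\]
through $a=\lambda Y_1^\ell$. These curves have genus $(\ell-1)(\ell-2)/2\geq6$. By Faltings' theorem ([6]),
each has finitely many points over $K(\zeta)$, whence the lemma.

\begin{stat}{Lemma 8}
Let $\beta\in W$ and $u\in X(K)$, and suppose that $\beta(u)\notin WE$. Let
$c\in\Sigma_\beta-\{0,1,\infty\}$. Then $c\in Z_{\beta'}$ for some $\beta'\in W$, and $u$ is linked to $c$.
\end{stat}

\pf Write $\beta$ as a composite of elements of $S$ and copies of $P$, and follow the successive images of
$c$. The first of them to lie in $\{0,1,\infty\}$ is obtained by applying $P$ to a primitive $\ell$-th root
of unity $\eta$. We thus have
\[
\beta=\beta''\circ P\circ\beta'\quad\text{with}\quad \beta',\beta''\in W\quad\text{and}\quad\beta'(c)=\eta .
\]
Since $\beta(u)\notin WE$, the point $\beta'(u)$ is not in $E_2$, so it is linked to $\eta$.

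We now go back through the factors of $\beta'$. The successive preimages of $\eta$ are distinct from $0$, $1$
and $\infty$. By Lemma 3, they lie in $\Omega$ and are units at every $v\in V$. A factor in $S$ preserves
links. For a factor $P$, formula (3) shows that if $a^\ell$ is linked to $b^\ell$, then $a$ is linked to some
$\zeta^ib$. It follows that $u$ is linked to some point of $\beta'^{-1}(\eta)$. By Lemma 6, this point is
conjugate to $c$ over $K$. As $u\in K$, we conclude that $u$ is linked to $c$.

\sect{7. End of the proof}

Suppose first that $x=\beta(u)$ with $\beta\in W$ and $u\in T$. By Lemma 4, for every $n$ there is $y\in L$
with $x=(\beta\circ P^n)(y)$. Lemmas 3 and 5 give $[\Delta:H(x)]\geq\ell^n$. This is the first assertion of
the theorem.

From now on, $x$ is a point of $X(K)$ outside $WT\cup WE$.

\begin{stat}{Lemma 9}
There are $\beta\in W$ and $u\in X(K)$ such that $x=\beta(u)$, $u$ is linked to $1$, and $u$ is not an
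$\ell$-th power in $K$.
\end{stat}

\pf Put $x_0=x$. Whenever the orbit $Sx_j$ contains the $\ell$-th power of an element of $K$, let $x_{j+1}$
be such an element. For $i<j$, the point $x_i$ is the image of $x_j$ under an element of $W$ of degree
$\ell^{j-i}$. By (7), the $x_j$ have bounded height. If the sequence were infinite, two of its terms would be
equal, and $x$ would lie in $WE_3$. So it stops at a point $x_r$ whose orbit under $S$ contains no $\ell$-th
power. Since $x_r\notin E_1$, some element $u$ of this orbit is linked to $1$, whence the lemma.

\medskip
Fix such a pair $(\beta,u)$. We have $u\notin T$, so by Lemma 4 there is a largest integer $n\geq0$ such that
$u$ is an $\ell^n$-th power in $L$. Write
\[
u=y^{\ell^n}\quad\text{with}\quad y\in L,\qquad\text{and}\qquad \beta_1=\beta\circ P^n .
\]
Then $x=\beta_1(y)$, and $y$ is not an $\ell$-th power in $L$.

\begin{stat}{Lemma 10}
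The point $y$ is linked to every point of $\Sigma_{\beta_1}-\{0,\infty\}$.
\end{stat}

\pf Let $d$ be such a point. Then $c=d^{\ell^n}$ belongs to $\Sigma_\beta-\{0,\infty\}$. By Lemmas 8 and 9,
$u$ is linked to $c$. If $n=0$ there is nothing more to prove, so assume that $n\geq1$.

The number $u/c$ is not an $\ell$-th power in $K(c)$. For $c=1$ this is part of Lemma 9. For $c\neq1$ it
follows from Lemmas 8 and 6, because $u\in\ell^\Z K^{*\ell}$ by Lemma 4. As $\ell$ is odd, the polynomial
\begin{equation}
Y^{\ell^n}-u/c
\end{equation}
is therefore irreducible over $K(c)$. One of its roots is $y/d$, and all of them lie in $L$.

Choose $v\in V$ with $m_v(u,c)\not\equiv0\pmod\ell$. Since $c$ is a $v$-unit, so is $u$, and we have
\[
m_v(u,c)=v(1-u/c)=\sum_\theta v(1-\theta),
\]
where $\theta$ runs over the roots of (8). These roots are $v$-units, so one of the integers $v(1-\theta)$ is
positive and prime to $\ell$. Take $\sigma\in\Gal(L/K(c))$ with $\sigma(\theta)=y/d$, and put
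$v'=v\circ\sigma^{-1}$. Since $d$ is a $v'$-unit, we obtain
\[
m_{v'}(y,d)=v'(1-y/d)=v(1-\theta)\not\equiv0\pmod\ell ,
\]
whence the lemma.

\medskip
Lemma 5 now gives
\[
[\Delta:H(x)]=\deg\beta_1=\ell^n\deg\beta .
\]
By Lemma 4, we have $u=\ell^ka^{\ell^n}$ with $k\in\Z$ and $a\in K$, so the index is one of the values
considered in the theorem. By Lemma 3 and the first part of Lemma 5, none of those values exceeds the index.
The theorem is proved.

\medskip
Let us deduce the corollary. The lower bound comes from the points $\ell^k$. For the upper bound, let $D$ be
the finite set of points of $X(K)$ where $h^*\leq1$. It is stable under $S$. Put
\[
B=\bigl(T\cup E\cup P(D)\bigr)-D .
\]
A point of $WT\cup WE$ is reached from $T\cup E$ by applying elements of $S$ and $P$ in succession. Looking at
the last step which lies in $D$, if there is one, we see that $WT\cup WE\subset D\cup WB$. We have $h^*>1$ on
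$B$, and the number of points of $B$ with $h^*\leq R$ is $O(R)$, uniformly for $R>0$. Because $P$ commutes
with $1/t$, the monoid $W$ has at most $6\cdot3^s$ elements of degree $\ell^s$. By (7), the number of points
of $WB$ with $h^*\leq R$ is therefore
\[
O\Bigl(\sum_{s\geq0}3^s\,\frac R{\ell^s}\Bigr)=O(R).
\]

\sect{8. The proposition}

We now have $K=\Q$ and $L=\Omega$. Let us first describe $E$.

Let $u=r/s$ be a point of $X(\Q)$, written in lowest terms, and put $\Phi=(r^\ell-s^\ell)/(r-s)$. This integer
is positive and is not divisible by $\ell^2$. For $v\in V$, the valuation $v(\Phi)$ is the sum of the
$m_v(u,\zeta^i)$ for $1\leq i\leq\ell-1$, and at most one of these is nonzero. So $u$ belongs to $E_2$ if and
only if (1) holds.

Let $x=a/b$ be a point of $E_1$, in lowest terms. At most one of $a$, $b$, $b-a$ is divisible by $\ell$. After
applying an element of $S$, we may assume that $\ell$ does not divide $ab$. Then $a$ and $b$ are $\ell$-th
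powers, so $x=u^\ell$ with $u\in\Q$. As $x$ is not linked to $1$, formula (3) shows that $u\in E_2$. Hence
$E_1\subset WP(E_2)$.

The number $\max(|r|,|s|,|r-s|)$ attached to $u=r/s$ is invariant under $S$, and it increases strictly under
$P$ unless $u=-1$. Hence $E_3$ is the orbit of $-1$ under $S$, which is contained in $WT$.

Thus $WT\cup WE$ consists of the points of $X(\Q)$ having one of the two forms in the proposition. In view of
the theorem, it remains to show that $H(x)$ has infinite index when $\ell$ is regular and
\[
x=(\beta\circ P)(u)\quad\text{with}\quad\beta\in W\quad\text{and}\quad u\in E_2 .
\]

For an odd regular prime $\ell$, the field $\Omega$ is the maximal pro-$\ell$ extension of $\Q(\zeta)$
unramified outside $\ell$. Sharifi deduced this from the conjecture of Deligne and Ihara ([18]), which has
since been proved by R.~Hain and M.~Matsumoto ([8]) and F.~Brown ([3]). This is our only use of regularity.
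It implies that
\begin{equation}
\text{an element $a$ of $\Omega^*$ with $v(a)\equiv0\pmod\ell$ for all $v\in V$ lies in $\Omega^{*\ell}$.}
\end{equation}
With (9), Kummer's descent can be continued indefinitely. Take $z\in N$ with $(\beta\circ P)(z)=t$. Choosing
an $\ell$-th root at each step, define
\[
z_0=g(z),\quad z_{j+1}=g\bigl(z_j^{1/\ell}\bigr),\qquad a_0=g(u),\quad a_{j+1}=g\bigl(a_j^{1/\ell}\bigr),
\]
and put $\beta_j=\beta\circ(P\circ g^{-1})^{j+1}$. We have $\beta_j(z_j)=t$ and $\beta_j(a_j)=x$. The function
$P\circ g^{-1}$ sends $0$, $1$ and $\infty$ to $1$, so these three points lie in $\Sigma_{\beta_j}$. In
particular, $a_j$ is distinct from them. Lemma 2, applied to $f=z_j$, shows by induction that $z_j\in N$ for
all $j$.

We claim that $a_j$ lies in $\Omega$ and is linked to none of $0$, $1$, $\infty$. This holds for $j=0$, because
$u\in E_2$. If it holds for $j$, then (2) and (9) show that $a_j^{1/\ell}\in\Omega$. Since $a_j$ is not linked
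to $1$, formula (3) shows that $a_j^{1/\ell}$ is linked to none of $\zeta$, $\zeta^2$, $\zeta^3$. This is the
claim for $j+1$. By the first part of Lemma 5, we have $[\Delta:H(x)]\geq\deg\beta_j\geq\ell^{j+1}$ for every
$j$. The proposition follows.

\medskip
Finally, let us check the examples of paragraph 1. The point $3$ is linked to $1$, through the places above
$2$, and it is not an $\ell$-th power in $\Omega$. It is not in $E_2$, because $(3^\ell-1)/2$ is odd, prime to
$\ell$, and strictly between $1$ and $3^\ell$. Lemma 5, with $\beta=P$, shows that $H(3^\ell)$ has index
$\ell$. The point $2^\ell=(1-(-1))^\ell$ belongs to $WT$. The image of $H(2^\ell)$ in the abelianization
$\Z_\ell^2$ of $\Delta$ is the Galois group over $\Omega$ of the field generated by the $\ell$-power roots of
$2^\ell$ and of $1-2^\ell$. The inertia groups above $2$ and above a prime factor of $2^\ell-1$ generate an
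open subgroup of $\Z_\ell^2$.

\bigskip
\begin{center}{\large Bibliography}\end{center}
{\parindent=0pt \parskip=4pt

[1] G. Anderson and Y. Ihara, Pro-$\ell$ branched coverings of $\PP^1$ and higher circular $\ell$-units,
\emph{Ann. of Math.} \textbf{128} (1988), 271--293.

[2] R. L. Benedetto, D. Ghioca, J. Juul and T. J. Tucker, Specializations of iterated Galois groups of PCF
rational functions, arXiv:2309.00840.

[3] F. Brown, Mixed Tate motives over $\Z$, \emph{Ann. of Math.} \textbf{175} (2012), 949--976.

[4] A. Cadoret and A. Tamagawa, A uniform open image theorem for $\ell$-adic representations, I,
\emph{Duke Math. J.} \textbf{161} (2012), 2605--2634.

[5] H. Darmon and A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$,
\emph{Bull. London Math. Soc.} \textbf{27} (1995), 513--543.

[6] G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern,
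\emph{Invent. Math.} \textbf{73} (1983), 349--366.

[7] G. Gras and R. Qu\^eme, Vandiver papers on cyclotomy revisited and Fermat's Last Theorem,
\emph{Publ. Math. Besan\c con} (2012), no.~2, 47--111.

[8] R. Hain and M. Matsumoto, Weighted completion of Galois groups and Galois actions on the fundamental
group of $\PP^1-\{0,1,\infty\}$, \emph{Compositio Math.} \textbf{139} (2003), 119--167.

[9] Y. Hoshi, Galois-theoretic characterization of isomorphism classes of monodromically full hyperbolic
curves of genus zero, \emph{Nagoya Math. J.} \textbf{203} (2011), 47--100.

[10] Y. Hoshi, On monodromically full points of configuration spaces of hyperbolic curves, in
\emph{The Arithmetic of Fundamental Groups, PIA 2010}, Springer, 2012, 167--207.

[11] Y. Hoshi, On a problem of Matsumoto and Tamagawa concerning monodromic fullness of hyperbolic curves:
genus zero case, \emph{Tohoku Math. J.} \textbf{65} (2013), 231--242.

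[12] Y. Ihara, Profinite braid groups, Galois representations and complex multiplications,
\emph{Ann. of Math.} \textbf{123} (1986), 43--106.

[13] A. Kraus, \'Equation de Fermat et nombres premiers inertes, arXiv preprint, November 2014.

[14] M. Matsumoto and A. Tamagawa, Mapping-class-group action versus Galois action on profinite fundamental
groups, \emph{Amer. J. Math.} \textbf{122} (2000), 1017--1026.

[15] L. Ribes and P. Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

[16] J.-P. Serre, \emph{Abelian $\ell$-adic Representations and Elliptic Curves}, Benjamin, 1968.

[17] J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

[18] R. Sharifi, Relationships between conjectures on the structure of pro-$p$ Galois groups unramified
outside $p$, \emph{Proc. Sympos. Pure Math.} \textbf{70} (2002), 275--284.
\par}

\end{document}
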